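# Resonance width distribution for the Anderson model with Cauchy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonance widths of a cubic Anderson sample with Cauchy disorder of width $W$ and a lead on every site of one face. For weak disorder in dimension $d\ge3$, we derive the complete limiting width distribution of the diffusive regime from the lattice Hamiltonian. It has a gap at $\pi^2D/4L^2$, is given by elliptic integrals above the gap, and has a $\Gamma^{-3/2}$ tail with an explicit amplitude. We also prove that the diffusive law is an upper bound at every disorder strength. In any dimension and for any size, the mean number of resonances wider than $\Gamma$ is at most $2+15/\sqrt{W\Gamma}$ per lead. For large samples the bound takes the diffusive form with the Kubo diffusion constant.

## I. Introduction

When a disordered sample is connected to leads, its eigenstates turn into resonances, the poles $E_n-i\Gamma_n/2$ of the scattering matrix. The widths $\Gamma_n$ are decay rates. They govern relaxation in mesoscopic conductors and mode selection in random lasers, and their distribution records how waves travel from the bulk to the contacts.

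For chaotic cavities this distribution follows from random matrix theory [1]. For diffusive systems a $\Gamma^{-3/2}$ tail was found in Ref. [2]. Weiss, Méndez-Bermúdez and Kottos [3], continuing Ref. [4], studied the three-dimensional Anderson model with one open face. They identified the resonances wider than $\Gamma$ with the states that reach this face within a time $1/\Gamma$. This heuristic gave the tails $\Gamma^{-3/2}$, $\Gamma^{-4/3}$ and $\Gamma^{-1}$ in the metallic, critical and localized regimes, which they checked numerically.

Later work computes the distribution within the nonlinear sigma model [5,6], which is an approximation to the lattice model. The rigorous results known to us concern one dimension [7]. Delocalization at weak disorder in $d\ge3$ was proved recently [8,9], but those theorems concern self-adjoint operators and do not locate resonances.

In this paper we prove three results for Cauchy disorder, one of the three distributions used in Ref. [3]. Theorem 1 bounds the number of broad resonances at every size and disorder strength. Theorem 2 gives the whole width distribution of a weakly disordered metal, including the amplitude of its tail. Theorem 3 bounds the distribution at fixed disorder in terms of the conductivity.

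Several ingredients come from earlier work. Counting poles through $\ln\det S$ with absorption, and the use of a counting field, follow Refs. [1,5,6,10]. Lemma 1 is a form of Beenakker's determinant formula [11]. The functional that determines our limit law is the classical action of the sigma model of Ref. [6], so Theorem 2 confirms what that model predicts. We trade Cauchy disorder [12] for Büttiker probes [13]. The quadratic version of the resulting inequality appears in Ref. [14], and a related interpolation appears in Ref. [15]. Controlling a resolvent flow through the fourth moments of its entries follows Refs. [8,9,16].

Section II introduces the model and the comparison with probes. Section III treats arbitrary disorder and the metallic regime. Section IV gives the scaling bound and its consequences for the localized and critical regimes. Section V concludes.

## II. The Anderson model and the scattering setup

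### A. Resonances

The sites are $x=(x_1,x_\perp)$, where $1\le x_1\le L$ and $x_\perp$ has period $L$ in the other $d-1$ directions. The Hamiltonian is $H=A+V$, with $A$ the adjacency matrix and independent $V_x$ of density $W/[\pi(V^2+W^2)]$. Let $\Pi$ project on the $M=L^{d-1}$ sites with $x_1=1$. As in Ref. [3], the resonances $E_n-i\Gamma_n/2$ are the eigenvalues of

$$H_{\rm eff}=H-iw\Pi,\qquad 0<w\le1 .$$

Taking the trace gives $\sum_n\Gamma_n=2wM$. For an energy window $f\ge0$, define

$$P_f(\Gamma)=\frac1{L^d}\,\mathbb E\sum_nf(E_n)\mathbf 1[\Gamma_n>\Gamma],\qquad \bar P_f(\Gamma)=\frac1{L^d}\,\mathbb E\sum_nf(E_n)\min\Big(\frac{\Gamma_n}\Gamma,1\Big).$$

Then $P_f\le\bar P_f$ and $\Gamma\bar P_f(\Gamma)=\int_0^\Gamma P_f$.

Put $\eta=\Gamma/2$ and $K=H-E$. The scattering matrix at energy $E+i\eta$ is $S=1-2w\Pi(\eta+w\Pi+iK)^{-1}\Pi$. Define the *twist energy*

$$T_\theta=-{\rm Tr}\ln\big[1-\sin^2(\theta/2)\,(1-SS^\dagger)\big],\qquad0\le\theta\le\pi .\tag{1}$$

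It increases with $\theta$, and

$$T_\pi=-\ln|\det S|^2=\sum_n\ln\frac{(E-E_n)^2+(\Gamma+\Gamma_n)^2/4}{(E-E_n)^2+(\Gamma-\Gamma_n)^2/4}.$$

Let $f_y$ be the Poisson extension of $f$. The $n$th term, integrated against $f$, equals $2\pi\int f_y(E_n)\,dy$ over $|\Gamma-\Gamma_n|/2<y<(\Gamma+\Gamma_n)/2$. This interval has length $\min(\Gamma_n,\Gamma)$. For smooth $f$ of compact support, $|f_y-f|\le C_fy$, and the sum rule gives

$$\Gamma L^d\bar P_f(\Gamma)=\frac1{2\pi}\int f(E)\,\mathbb ET_\pi\,dE+O(\Gamma M).\tag{2}$$

For $f=1$ there is no error term.

### B. Channels with phases

A *channel* $c$ is attached to a site $x(c)$ and has a strength $a_c>0$ and a phase $U_c$, with $|U_c|=1$. Summing over the channels at each site defines diagonal matrices $a=\sum a_c$ and $\Delta=\sum a_cU_c$. Set

$$G=(a+iK)^{-1},\qquad u(\Delta)=\ln\left|\det\begin{pmatrix}\Delta&-K\\K&\bar\Delta\end{pmatrix}\right|,\qquad T=u(a)-u(\Delta).$$

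**Lemma 1.** *Let $\mathcal C_{cc'}=(U_c-U_{c'})\sqrt{a_ca_{c'}}\,G_{x(c)x(c')}$ and $\mathcal E=\frac12\|\mathcal C\|_{HS}^2$. Then $T=-\frac12{\rm Tr}\ln(1-\mathcal C^\dagger\mathcal C)$. In particular*

$$\mathcal E\le T\le\mathcal E/(1-\|\mathcal C\|^2).\tag{3}$$

*Proof.* By continuity assume that $K$ is invertible. Let $\mathcal W$ have columns $\sqrt{a_c}\,\delta_{x(c)}$, and put $Z=\mathcal W^TK^{-1}\mathcal W$ and $U={\rm diag}(U_c)$. A Schur complement gives $u(\Delta)=2\ln|\det K|+\ln|\det(U+ZUZ)|$.

The matrix $\mathcal S=1-2\mathcal W^TG\mathcal W=(1+iZ)(1-iZ)^{-1}$ is unitary, and

$$Y:=\tfrac12(U\mathcal S+\mathcal SU)=(1-iZ)^{-1}(U+ZUZ)(1-iZ)^{-1}.$$

Hence $T=-\ln|\det Y|$. Finally, $\mathcal C=\frac12(\mathcal SU-U\mathcal S)$, so $Y^\dagger Y=1-\mathcal C^\dagger\mathcal C$. ∎

Give each lead strength $w$ and phase $e^{i\theta}$, and give each site an absorber of strength $\eta$ and phase $1$. By unitarity of $\mathcal S$, Lemma 1 then gives $T=T_\theta$.

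For $0\le t\le W$, now lower the Cauchy width to $W-t$ and add at each site a *probe* of strength $t$ and phase $n_x$, with $\arg n_x\in[0,\theta]$. Call the resulting energy $T_\theta(t,n)$. Thus $T_\theta(0,n)=T_\theta$, while at $t=W$ no disorder is left.

Let $\theta<\pi$, and read the block matrix as the quaternion matrix $B=\Delta+\mathbf jK$. Write $\mathcal G=B^{-1}$ and $\omega_{xy}=|\mathcal G_{xy}|^2$. For a unit complex number $c$ we have $cBc=c^2\Delta+\mathbf jK$. A common rotation of the phases therefore changes neither $u$ nor $\omega$. We center them in $[-\theta/2,\theta/2]$, so that ${\rm Re}\,\Delta\ge a\cos(\theta/2)$ and $B$ is invertible.

The matrix $B$ is invariant under transposition combined with the anti-automorphism $\mathbf k\to-\mathbf k$. Hence $\omega$ is symmetric, and $\mathcal G_{xx}\in\bar\beta_x+\mathbf j\mathbb R$ for a complex number $\beta_x$. The identity $\mathcal G+\mathcal G^*=2\mathcal G({\rm Re}\,\Delta)\mathcal G^*$, applied to all rotations of $B$, gives the Ward identity

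$$\beta_x=\sum_y\omega_{xy}\Delta_y .\tag{4}$$

In particular, $\nu_x=\beta_x/|\beta_x|$ lies in the same arc as the phases.

**Lemma 2.** *For $\theta<\pi$,*

$$\frac d{dt}\,\mathbb ET_\theta(t,n)=\sum_z\mathbb E\,|\beta_z|\,|\nu_z-n_z|^2\ \ge0 .\tag{5}$$

*This remains true if any fixed real potential is added to $H$.*

*Proof.* The Cauchy laws form a convolution semigroup. For smooth $\Phi$ its generator gives $-\frac d{dt}\mathbb E\Phi=\sum_z\mathbb E\mathcal L_z\Phi$, where

$$\mathcal L_z\Phi=\frac1\pi\,{\rm p.v.}\!\int\frac{\Phi(V_z+v)-\Phi(V_z)}{v^2}\,dv-\partial_{n_z}\Phi\tag{6}$$

and $\partial_{n_z}$ differentiates $\Delta_z$ in the direction $n_z$.

By a Schur complement, $\mathcal G_{zz}^{-1}=\gamma+\mathbf j(V_z+m)$, where $\gamma-\Delta_z\in\mathbb C$ and $m\in\mathbb R$ do not depend on $\Delta_z$ or $V_z$. In these variables

$$u=\ln[|\gamma|^2+(V_z+m)^2]+{\rm const},\qquad\beta_z=\frac{\gamma}{|\gamma|^2+(V_z+m)^2}.$$

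Averaging $u$ over an added Cauchy variable of width $\epsilon$ replaces $|\gamma|$ by $|\gamma|+\epsilon$. Therefore

$$\mathcal L_zu=2|\beta_z|-2{\rm Re}(\bar\beta_zn_z)=|\beta_z||\nu_z-n_z|^2 .$$

For $u(a)$ all phases agree and this expression vanishes. ∎

A Cauchy potential thus acts as a probe whose phase always takes the optimal value $\nu_z$. Any prescribed phase gives an upper bound.

We use phases $n_j=e^{i\theta_j}$ that depend only on the layer $j=x_1$. With $\kappa(j,j')=M^{-1}\sum_{x_1=j,\,y_1=j'}|G_{xy}|^2$, the quantity $\mathcal E$ is the energy of a classical XY chain:

$$\begin{aligned}\frac{\mathcal E}M={}&\frac{t^2}2\sum_{j,j'}\kappa(j,j')|n_j-n_{j'}|^2+t\eta\sum_{j,j'}\kappa(j,j')|n_j-1|^2\\&+tw\sum_j\kappa(1,j)|n_j-e^{i\theta}|^2+\eta w|e^{i\theta}-1|^2\sum_j\kappa(1,j).\end{aligned}\tag{7}$$

If $\theta_1=\theta$, leads and probes merge into channels of strength $a'=t+w\Pi$. Put $J=[K,n]$. The nonzero blocks of $\mathcal C$ are then

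$$i\,a'^{1/2}GJGa'^{1/2},\qquad\sqrt\eta\,(n-1)a'^{1/2}G,\tag{8}$$

and minus the transpose of the second. Both $G^\dagger a'G$ and $Ga'G^\dagger$ are at most ${\rm Re}\,G\le1/t$. Hence

$$\|\mathcal C\|\le\delta:=2t^{-1}\max_j|\theta_{j+1}-\theta_j|+2\sqrt{\eta/t}.$$

For $\delta<1$, Lemmas 1 and 2 give

$$\mathbb ET_\theta\le\frac{\mathbb E\,\mathcal E}{1-\delta^2}.\tag{9}$$

This extends to $\theta=\pi$: multiply all angles by a factor that increases to $1$, and use monotone convergence in Eq. (1).

## III. Distribution of resonance widths: results and discussion

### A. Arbitrary disorder

**Theorem 1.** *For all $d$, $L$, $W>0$ and $\Gamma>0$,*

$$\mathbb E\,\#\{n:\Gamma_n>\Gamma\}\le\mathbb E\sum_n\min\Big(\frac{\Gamma_n}\Gamma,1\Big)\le L^{d-1}\Big(2+\frac{15}{\sqrt{W\Gamma}}\Big).$$

*The bound is unchanged if any real potential independent of $V$ is added.*

The exponent $3/2$ is therefore extremal: no choice of parameters gives a steeper power law towards small widths. Theorem 2 shows that the powers of $W$ and $\Gamma$ are optimal.

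*Proof.* Put $\epsilon=\eta/W$. It suffices to show $\mathbb E\sum_n\min(\Gamma_n,\Gamma)\le M(20\sqrt\epsilon+4\eta)$. For $\epsilon>1/100$ this follows from the sum rule.

Otherwise take $t=W$, $\ell=\lceil2/\sqrt{\eta W}\rceil$ and $\theta_j=\pi(1-(j-1)/\ell)_+$. Then $\delta\le(\pi+2)\sqrt\epsilon$, so $(1-\delta^2)^{-1}<1.4$. By Eq. (8),

$$\mathcal E\le\frac1{2W}{\rm Tr}\big(J\,{\rm Re}\,G\,J^\dagger\big)+\eta\sum_x|n_x-1|^2\Big(1+\frac{w\Pi_{xx}}W\Big){\rm Re}\,G_{xx}.$$

Since $\int{\rm Re}\,G\,dE=\pi\mathbb 1$,

$$\int\mathcal E\,dE\le\pi M\Big[\frac{\pi^2}{W\ell}+2\eta(\ell+1)+4\epsilon\Big]\le\pi M(9.4\sqrt\epsilon+4\eta).$$

Equations (9) and (2) complete the proof. ∎

### B. Metallic regime

Let $\rho(E)$ be the density of states of the clean lattice. Let $b(E)$ be half the average of the squared velocity $(2\sin p_1)^2$ over the energy shell. The scattering rate is $2W$, so the Drude diffusion constant is $D(E)=b(E)/W$. In terms of the complete elliptic integrals $\mathbf K$ and $\mathbf E$, define

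$$Q(y)=\begin{cases}1,&y\le\pi^2/4,\\ \mathbf E(k)/\mathbf K(k),&y=\mathbf K(k)^2>\pi^2/4 .\end{cases}$$

**Theorem 2.** *Let $d\ge3$, and let $f\ge0$ be smooth and nonzero, with compact support in $(-2d,2d)$. There is $c_*>0$, depending on $d$, $w$ and this support, with the following property. Along any sequence with*

$$W\to0,\qquad\Gamma/W\to0,\qquad\Gamma\ge W^{1+c_*},\qquad\liminf W\Gamma L^2>0,$$

*one has*

$$P_f(\Gamma)=(1+o(1))\int f(E)\rho(E)\,Q\Big(\frac{\Gamma L^2}{D(E)}\Big)dE .\tag{10}$$

For cubes with $1/W\ll L\le W^{-1-c_*/3}$, this is the entire limiting distribution of the widths in units of $\Gamma_{\rm Th}=D/L^2$. The fraction of resonances below $\pi^2\Gamma_{\rm Th}/4$ tends to zero.

The theorem also allows arbitrarily large $L$. Since $Q(y)\sim y^{-1/2}$, the number of resonances per lead wider than $\Gamma\gg\Gamma_{\rm Th}$ is asymptotic to $\int f\rho\sqrt{D/\Gamma}\,dE$. This is the number of states within depth $\sqrt{D/\Gamma}$, so the estimate of Ref. [3] holds with coefficient exactly one. In units of the level spacing, with $g$ the Thouless conductance, the tail is $\frac12g^{1/2}\tilde\Gamma^{-3/2}$. The prefactor displayed in Ref. [3] is $g^{3/2}$.

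**The limit law.** Put $\ell=(W\Gamma)^{-1/2}$. By passing to subsequences, assume $L/\ell\to X\in(0,\infty]$. Define

$$I(\theta,X)=\inf_{\vartheta(0)=\theta}\int_0^X\Big[\frac b4\vartheta'^2+\sin^2\frac\vartheta2\Big]ds .$$

This function is continuous in both arguments, including at $X=\infty$, and $I(\pi,\infty)=2\sqrt b$. We will prove

$$\frac{\mathbb ET_\theta}{2\pi\rho M\Gamma\ell}\longrightarrow I(\theta,X),\qquad0<\theta\le\pi,\tag{11}$$

with the left side bounded uniformly for $E\in{\rm supp}\,f$.

To see that this implies the theorem, substitute $\vartheta=\pi-2\varphi$. Then $I(\pi,X)=XF(y)/y$, where $y=X^2/b$ and

$$F(y)=\min_{\varphi(0)=0}\int_0^1(\varphi'^2+y\cos^2\varphi)\,ds .$$

A minimizer can be taken with values in $[0,\pi/2]$. It satisfies $\varphi'^2=y(k^2-\sin^2\varphi)$, with $k=\sin\varphi(1)$. A nonzero solution exists precisely when $\sqrt y=\mathbf K(k)>\pi/2$, and then $\varphi=0$ is unstable. In both cases $F'(y)=\int_0^1\cos^2\varphi\,ds=Q(y)$.

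Equations (2) and (11) now give

$$\int_0^\Gamma P_f\sim\int f\rho\,\frac D{L^2}\,F\Big(\frac{\Gamma L^2}D\Big)dE .$$

Since $P_f$ is monotone, difference quotients between $\Gamma$ and $(1\pm\epsilon)\Gamma$, followed by $\epsilon\to0$, give Eq. (10).

We prove Eq. (11) in five steps. Constants $c,C$ may depend on $d$, $w$, ${\rm supp}\,f$ and $\theta$. We allow a slab of transverse size $L$ and thickness $L_1\le L$, with $L_1/\ell\to X$. In particular $WL_1\to\infty$.

**Step 1: the sample without disorder.** Take $t=W$ and put $\Lambda=W+\eta$. For a transverse mode $p$ of energy $e(p)$, write $z=E-e(p)+i\Lambda=\zeta+\zeta^{-1}$ with $|\zeta|<1$. Set

$$v=-i(\zeta^{-1}-\zeta),\qquad r=-\frac{\zeta+iw}{\zeta^{-1}+iw}.$$

Solving the chain gives, for $j\le j'$,

$$G_p(j,j')=\frac{\zeta^{j'-j}}v\,\frac{(1+r\zeta^{2j-2})(1-\zeta^{2(L_1+1-j')})}{1+r\zeta^{2L_1}} .\tag{12}$$

Here $v^2=4-z^2$, $|r|\le1$ and $|\zeta|\le e^{-cW}$. Call a mode *open* if $E-e(p)$ lies in a fixed, sufficiently large compact subinterval of $(-2,2)$. Open modes form a positive fraction of all modes. They satisfy $|r|\le1-c$ and $|\zeta|\ge e^{-CW}$.

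Let $\langle\cdot\rangle$ be the average over modes. Since $1/L\ll W$, averages of powers of $|v|$ are comparable to the corresponding integrals. For $d\ge3$ the transverse density of states lies in every $L^q$ with $q<\infty$. Hence $\langle|v|^{-q}\rangle\le C_q$ for $q<2$, and $|G_{xy}|\le C$. We need three further facts.

*(i) Moments.* Put $\kappa_\infty(m)=\langle|\zeta|^{2|m|}/|v|^2\rangle$. By Eq. (12),

$$\kappa(j,j')=\kappa_\infty(j-j')\,[1+O(e^{-cW\,{\rm dist}})],$$

where dist is the distance of the pair from the ends. Sum the geometric series and use $\Lambda(1+|\zeta|^2)/(1-|\zeta|^2)={\rm Re}\,v$. This gives

$$W\sum_m\kappa_\infty(m)\to\pi\rho,\qquad W^3\sum_mm^2\kappa_\infty(m)\to\pi\rho b .\tag{13}$$

As $R\to\infty$, the terms with $|m|>R/W$ are uniformly negligible in both sums. The terms with $|m|<1/(RW)$ are negligible in the second.

*(ii) Lower bounds.* The open modes give $\kappa(1,j)\ge c_R$ for $j\le3R/W$. Also ${\rm Re}\,G_{xx}\ge c$ for all $x$.

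To see the latter, use ${\rm Re}\,G_p(j,j)\ge\Lambda\sum_{j'}|G_p(j,j')|^2$. Keep the open modes and the $1/W$ layers next to $j$ on the side of the more distant end. For $j\le L_1/2$ this gives the claim. For $j>L_1/2$ it gives $c\langle\mathbf 1_{\rm open}|1-\zeta^{2m}|^2\rangle$, with $m=L_1+1-j$.

If $m>1/W$, then $|\zeta|^{2m}\le e^{-c}$, which suffices. If $m\le1/W\ll L$, use $|1-\zeta^{2m}|\ge|\sin(2m\arg\zeta)|$. Up to $o(1)$, the average then dominates a constant times the integral of $\sin^2(2mp_1)$ over an interval of fixed length. That integral is bounded below uniformly in $m\ge1$.

*(iii) Decay.* We have

$$|G_{xy}|\le C\ln^{1/2}(1/W)\,(1+|x-y|)^{-1/6}.\tag{14}$$

Indeed, $G_{xy}=\int_0^\infty e^{-\Lambda s+iEs}\,T_s(x_1,y_1)\,U_s(x_\perp-y_\perp)\,ds$, where $T_s$ and $U_s$ are the longitudinal and transverse propagators. Times $s<c|x-y|$ contribute an exponentially small amount, by the Taylor series of the propagator.

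Plancherel's theorem and Eq. (12) give $\int e^{-\Lambda s}|T_s|^2ds\le C\ln(1/W)$. The Bessel bound $|J_n(2s)|\le Cs^{-1/3}$ [17], summed over periodic images in two transverse directions, gives $|U_s|\le C(1+s/L)^2s^{-2/3}$. The Cauchy–Schwarz inequality on $s>c|x-y|$ yields Eq. (14).

**Step 2: the XY chain.** For the upper bound take $L_1=L$ and $\theta_j=\vartheta((j-1)/\ell)$. Here $\vartheta$ is smooth, has values in $[0,\theta]$, satisfies $\vartheta(0)=\theta$, and has compact support if $X=\infty$. Since $W\ell\to\infty$, Eqs. (7) and (13) give

$$\mathcal E=2\pi\rho M\Gamma\ell\left\{\int_0^X\Big[\frac b4\vartheta'^2+\sin^2\frac\vartheta2\Big]ds+o(1)\right\}.\tag{15}$$

The end layers and the last two terms of Eq. (7) contribute only $O(M\Gamma/W)=o(M\Gamma\ell)$. Also $\delta\to0$. Equation (9) therefore proves the upper bound in Eq. (11), and one fixed profile gives the uniform bound in $E$.

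Conversely, for $\theta<\pi$, every sequence of profiles with $\theta_j\in[0,\theta]$ satisfies

$$\liminf\frac{\mathcal E}{2\pi\rho M\Gamma\ell}\ge I(\theta,X).\tag{16}$$

To prove this we may assume $\mathcal E\le CM\Gamma\ell$. Fix $R$ and $X'<X$. The third term of Eq. (7) and fact (ii) pin the phase near the leads:

$$W\sum_{j\le3R/W}|n_j-e^{i\theta}|^2\le C_R\Gamma\ell\to0 .\tag{17}$$

In the first two terms keep only the layers $R/W\le j\le X'\ell$. In the first, keep only the steps $1/(RW)\le m\le R/W$. Choose $m$ with probability proportional to $m^2\kappa_\infty(m)$, and choose a residue class modulo $m$ uniformly. By fact (i), up to a factor that tends to $1$ as $R\to\infty$, $\mathcal E$ dominates the average of

$$\pi\rho M\,m\sum_{j\in{\rm class}}\Big[\frac D2\,\frac{|n_{j+m}-n_j|^2}{m^2}+\eta|n_j-1|^2\Big].$$

Whenever this sum is $O(M\Gamma\ell)$, each step satisfies $|n_{j+m}-n_j|^2\le Cm/\ell\to0$. Chords and arcs then agree to leading order. The sum equals, up to $o(M\Gamma\ell)$, the functional (15) of the piecewise linear interpolation of the $\theta_j$ over a length $X'-o(1)$.

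By Eq. (17), the initial value of this interpolation tends to $\theta$ for all but a vanishing fraction of the classes. Continuity of $I$, followed by $R\to\infty$ and $X'\uparrow X$, proves Eq. (16).

**Step 3: self-consistent phases.** Fix $\theta<\pi$ and center the phases. At $t=W$, Eq. (4) shows that $n\mapsto\nu$ maps the layer profiles with values in the arc continuously into themselves. By Brouwer's theorem there is a profile with $\nu=n$. We fix this profile, and write $\mathcal G^0$ and $\beta^0$ for the corresponding quantities at $t=W$.

Identify $i$ with $\mathbf j$ in $G$. Then

$$\mathcal G^0=G-G(\Delta-a)\mathcal G^0=G-\mathcal G^0(\Delta-a)G .\tag{18}$$

We have $|\Delta-a|\le2a$, and the norms of $a^{1/2}Ga^{1/2}$ and $a^{1/2}\mathcal G^0a^{1/2}$ are at most $1/\cos(\theta/2)$. Hence $\|a^{1/2}\mathcal G^0\delta_x\|\asymp\|a^{1/2}G\delta_x\|$. By Eq. (4), the squares of these norms are comparable to $|\beta_x^0|$ and ${\rm Re}\,G_{xx}$. Step 1 gives

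$$c_1\le|\beta^0_x|\le C_1,\qquad c_1\le1 .\tag{19}$$

Put $h(q)=|q|^4/(1+|q|^2)$ and $\alpha=1/(12d)$. We claim

$$\sum_yh(\mathcal G^0_{xy})\le CW^{-1+\alpha}.\tag{20}$$

Let $\Omega=\{y:|\mathcal G^0_{xy}|^2>W^\alpha\}$. Equation (4) gives $\sum_y|\mathcal G_{xy}^0|^2\le C/W$. This proves the bound for the sum outside $\Omega$, and shows $|\Omega|\le CW^{-1-\alpha}$.

For the sum inside $\Omega$, use Eq. (18) together with $\|\mathbf 1_\Omega Ga^{1/2}\|^2=\|\mathbf 1_\Omega({\rm Re}\,G)\mathbf 1_\Omega\|$. The Schur test and Eq. (14) give

$$\|\mathbf 1_\Omega\mathcal G^0\delta_x\|^2\le C\max_{x'}\sum_{y\in\Omega}|G_{x'y}|\le C\ln^{1/2}(1/W)\,|\Omega|^{1-2\alpha}\le CW^{-1+\alpha}.$$

**Step 4: restoring the disorder.** We now lower $t$ from $W$ to $0$ and show that the right side of Eq. (5) stays small. Put $\mu=\eta+t$. The bound ${\rm Re}\,\Delta\ge\mu\cos(\theta/2)$ and Eq. (4) give

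$$\sum_y\omega_{xy}\le C|\beta_x|/\mu,\qquad\|\mathcal G\|\le C/\mu,\qquad{\rm Re}\,\mathcal G_{xx}\asymp|\beta_x| .\tag{21}$$

Choose a smooth nondecreasing function $\phi$ that vanishes on $[0,C_1+1]$ and has slope one at large arguments. Define

$$\psi_x(q)=\frac{|q-\mathcal G^0_{xx}|^2}{1+|q-\mathcal G^0_{xx}|^2}+\phi({\rm Re}\,q),\qquad\chi_x=\min(1,|\mathcal G_{xx}-\mathcal G_{xx}^0|).$$

Abbreviate $\psi_x=\psi_x(\mathcal G_{xx})$ and $h_{xy}=h(\mathcal G_{xy})$. The definitions and Eq. (19) imply

$$|\nabla\psi_x|+|\nu_x-n_x|\le C\chi_x,\qquad(1+|\beta_x|)\chi_x^2\le C\psi_x,$$

$$|\nabla h|^2\le Ch,\qquad h_{xy}\asymp\min(\omega_{xy},\omega_{xy}^2).$$

Call $z$ *good* if $\chi_z\le c_1/2$, and *bad* otherwise. Good sites have $|\beta_z|\asymp1$, and bad sites have $|\beta_z|\le C\psi_z$.

A shift of $V_z$ by $v$ changes $\mathcal G_{xy}$ by $\xi=-\mathcal G_{xz}\tau\,\mathcal G_{zy}$, where

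$$\tau=(\mathcal G_{zz}-\mathbf j/v)^{-1}=\frac{\beta_z+\mathbf j\sigma}{|\beta_z|^2+\sigma^2}$$

and $\sigma$ is $1/v$ shifted by a constant. The measure $dv/v^2$ becomes $d\sigma$. We have ${\rm p.v.}\int\tau\,d\sigma=\pi\nu_z$ and $\int|\xi|^2d\sigma=\pi\omega_{xz}\omega_{zy}/|\beta_z|$. For a function $\Phi$ of the entry $q=\mathcal G_{xy}$, Eq. (6) therefore reads

$$\mathcal L_z\Phi=\nabla\Phi\cdot\mathcal G_{xz}(n_z-\nu_z)\mathcal G_{zy}+\frac1\pi\int\big[\Phi(q+\xi)-\Phi(q)-\nabla\Phi\cdot\xi\big]d\sigma .$$

We call the two terms the drift and the remainder. Put $\Sigma_\psi=\sum_x\psi_x$, $\Sigma_h=\sum_{x,y}h_{xy}$ and $\Xi=\Sigma_\psi/\mu+\Sigma_h$.

*Drift of $\Sigma_\psi$.* It is at most $C\sum\omega_{xz}\chi_x\chi_z\le C\sum\omega_{xz}\chi_x^2\le C\Sigma_\psi/\mu$.

*Remainder of $\Sigma_\psi$.* On ${\rm Re}\,q\ge0$, the function $\psi_x(q)-{\rm Re}\,q$ is bounded and has bounded first and second derivatives. Taylor's formula bounds each remainder by $C\omega_{xz}^2/|\beta_z|$.

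Each remainder is also at most $C\omega_{xz}$. On $|\sigma|\le\omega_{xz}$, use boundedness and the fact that $|\int\tau\,d\sigma|\le\pi$ over any symmetric interval. Outside this interval, use Taylor's formula and $|\xi|\le\omega_{xz}/|\sigma|$.

A good $z$ thus contributes at most $Ch_{xz}$. A bad $z$ contributes at most $C\psi_z/\mu$ after summation over $x$. The total is at most $C\Xi$.

*Drift of $\Sigma_h$.* It is at most

$$\|\nabla h\|_{HS}\,\|\mathcal G\|\,\|(n-\nu)\mathcal G\|_{HS}\le C\Sigma_h^{1/2}\mu^{-1}(\Sigma_\psi/\mu)^{1/2}\le C\Xi/\mu .$$

*Remainder of $\Sigma_h$.* The integrand is at most $C[\min(1,\omega_{xy})|\xi|^2+h(\xi)]$, and hence at most $C|\xi|^2$. By Eq. (21), the terms with a given bad $z$ sum to at most $C|\beta_z|/\mu^2$. The terms with a given bad $y$ sum to at most $C|\beta_y|/\mu^2$. Together these contribute at most $C\Sigma_\psi/\mu^2$.

If $y$ and $z$ are both good, then $|\tau|\le C$, and the integral is at most

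$$C\big[\min(1,\omega_{xy})\,\omega_{xz}\omega_{zy}+\min(\omega_{xz}\omega_{zy},\omega_{xz}^2\omega_{zy}^2)\big]\le C\big[(h_{xy}+h_{xz})\,\omega_{zy}+\omega_{xz}h_{zy}\big].$$

In each of the three terms, sum first over the index that does not occur in $h$. This gives $C\Sigma_h/\mu$.

Thus $\Psi(t)=\mathbb E(\Sigma_\psi+\mu\Sigma_h)$ satisfies $-\Psi'\le C\Psi/\mu$. At $t=W$ we have $\Sigma_\psi=0$, and Eq. (20) gives $\Psi(W)\le CML_1W^\alpha$. By Gronwall's inequality, $\Psi(t)\le C(W/\Gamma)^CML_1W^\alpha$. The right side of Eq. (5) is at most $C\Psi$, so

$$\mathbb ET_\theta\ge T_\theta(W,n)-CM\,WL_1\,(W/\Gamma)^CW^\alpha .\tag{22}$$

**Step 5: conclusion.** Choose $L_1=\min(L,\lceil\Gamma^{-1}\ln^2\Gamma\rceil)$, so that $L_1/\ell\to X$. If $L_1<L$, the Combes–Thomas estimate [18] and the resolvent identity show that cutting the cube at depth $L_1$ changes $S$ by $O(\eta^{-2}e^{-c\eta L_1})$ in norm. For $\theta<\pi$, the resulting change of $T_\theta$ is $o(M\Gamma\ell)$.

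The error in Eq. (22), divided by $M\Gamma\ell$, is at most $C(W/\Gamma)^{C+2}W^\alpha\ln^2\Gamma$. It tends to zero if $\Gamma\ge W^{1+c(\theta)}$, for some $c(\theta)>0$. Equations (3), (16) and (22) prove Eq. (11) in this window. One exponent $c_0$ works for all $\theta\le\pi/2$.

It remains to reach larger $\theta$ without shrinking the window. Let $\lambda_a\in[0,1]$ be the eigenvalues of $1-SS^\dagger$, and define

$$\varrho=\frac{\mathbb E\sum_a\lambda_a\delta_{\lambda_a}}{2\pi\rho M\Gamma\ell}.$$

The left side of Eq. (11) equals $-\int\lambda^{-1}\ln(1-s\lambda)\,d\varrho(\lambda)$, with $s=\sin^2(\theta/2)$. By the upper bound, the measures $\varrho$ have bounded mass. The limits for $s\le1/2$ determine all moments of any limit point. Hence $\varrho$ has the same weak limit along every sequence with $\Gamma\ge W^{1+c_0}$ and the given $X$.

Among these sequences are ones with $\ln\Gamma/\ln W\to1$, for which Eq. (11) holds at every $\theta<\pi$. It therefore holds at every $\theta<\pi$ along all of them. Finally, $T_\pi\ge T_\theta$, continuity of $I$ and the upper bound give the case $\theta=\pi$. Any $c_*<c_0$ completes the proof of Theorem 2. ∎

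## IV. A scaling bound for the resonance widths

We now keep $W$ fixed and let the sample grow. Let $\rho_W$ be the density of states on $\mathbb Z^d$, and let $H_{W-t}$ be the infinite-lattice Hamiltonian with Cauchy width $W-t$. For $0<t\le W$, define $D_t$ by the Kubo formula

$$\pi\rho_W(E)D_t(E)=t^2\sum_xx_1^2\,\mathbb E\big|\langle0|(H_{W-t}-E-it)^{-1}|x\rangle\big|^2 .$$

The broadening $t$ is taken out of the disorder, which keeps the density of states fixed. Put $D_*=\inf_tD_t$, so that $D_*\le\liminf_{t\to0}D_t$. Let $\bar Q(y)=y^{-1}\int_0^yQ$, with $\bar Q(\infty)=0$.

**Theorem 3.** *Let $d\ge1$ and $W>0$ be arbitrary, and let $f\ge0$ be smooth with compact support. For every $y>0$,*

$$\limsup_{L\to\infty}\bar P_f(y/L^2)\le\int f\rho_W\,\bar Q(y/D_*)\,dE .$$

*If $\Gamma\to0$ and $\Gamma L^2\to\infty$, then*

$$\limsup L\sqrt\Gamma\,\bar P_f(\Gamma)\le2\int f\rho_W\sqrt{D_*}\,dE .$$

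The right sides are exactly the values given by the diffusive law (10), with $\rho_W$ and $D_*$ in place of the weak-disorder parameters.

*Proof.* Fix $E$ and $t$, put $\ell=\Gamma^{-1/2}$, and use $\theta_j=\vartheta((j-1)/\ell)$ in Eq. (9). Since $a\ge t$, the Combes–Thomas estimate gives $|G_{xy}|\le Ce^{-c|x-y|}$ for every realization. By the resolvent identity, $G_{xy}$ differs from its infinite-lattice counterpart at $\eta=0$ by $O(\eta)$, plus terms exponentially small in $L$ and in the distance from the ends.

Far from the ends, the Ward identity, Lloyd's formula [12] and the definition of $D_t$ therefore give

$$t\sum_{j'}\mathbb E\kappa(j,j')\to\pi\rho_W,\qquad t^2\sum_{j'}(j-j')^2\,\mathbb E\kappa(j,j')\to\pi\rho_WD_t .$$

The end layers and the lead terms in Eq. (7) contribute $O(M\Gamma)$. Equation (15) thus holds in expectation, with $\rho=\rho_W$ and $b=D_t$. Consequently

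$$\limsup\frac{\mathbb ET_\pi}{2\pi\rho_WM\Gamma\ell}\le I(\pi,X)\big|_{b=D_t},$$

where $X=\sqrt y$ in the first case and $X=\infty$ in the second. The left side does not depend on $t$, so we may take the infimum over $t$. The choice $t=W$ gives a bound uniform on ${\rm supp}\,f$. Fatou's lemma and Eq. (2) finish the proof. ∎

Theorem 3 gives a one-sided resonance criterion for the metal-insulator transition. Suppose that a nonzero fraction of the resonances stays wider than $y/L^2$, or that the $\Gamma^{-3/2}$ tail has a nonzero amplitude. Then the conductivity is positive on a set of energies of positive measure, and the theorem bounds it from below.

Wherever $D_*=0$, both the fraction and the amplitude vanish. This is the case at strong disorder. There $\mathbb E|G_{0x}|^s\le Ce^{-c|x|}$ uniformly in $t\le W/2$, for fixed $0<s<1$ [19], and $t^2|G_{0x}|^2\le t^s|G_{0x}|^s$ gives $D_t\to0$. The conductivity is also expected to vanish at criticality, which is consistent with the shallower tail $\Gamma^{-4/3}$ of Refs. [3,4].

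## V. Conclusions

For the Anderson model with Cauchy disorder, we have obtained the resonance width distribution of the diffusive regime in closed form, with its gap and the exact amplitude of its $\Gamma^{-3/2}$ tail. We have also shown that the diffusive law bounds the number of broad resonances at every disorder strength, with the conductivity setting the scale.

The upper bounds hold for all disorder strengths, but the matching lower bound is proved only as $W\to0$ and for $\Gamma\ge W^{1+c_*}$. Equality at fixed disorder remains open. We have not proved the critical exponent $4/3$. Our comparison needs a Cauchy component in the potential, so pure box and Gaussian disorder are not covered.
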